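\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\nd}{\noindent}
\newcommand{\ssp}{\smallskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Proper rigid spaces in characteristic $p$]{Solvable coverings of proper rigid spaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal prosolvable quotient of the \'etale fundamental group of a proper rigid analytic surface over an algebraically closed field of characteristic $p$ is topologically finitely generated. No hypothesis is made on the singularities, on the reduction, or on the ramification of the coverings. This follows from a bound, linear in the rank, for the first cohomology of local systems with finite coefficients. For coefficients of characteristic different from $p$ we prove the bound in every dimension.
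\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\nd {\bf Introduction.} A.~Grothendieck \cite[X.2.9]{sga1} proved that the \'etale fundamental group of a connected proper scheme over an algebraically closed field is topologically finitely generated. His proof cuts the scheme down to a curve. A proper rigid space may contain no compact curve at all, as happens for a general two-dimensional torus $\mathbb G_m^2/\Z^2$. The analytic counterpart of his theorem is open:

\begin{conj}\label{conj}
Let $X$ be a connected proper rigid space over an algebraically closed non-archimedean field. Then $\pi_1(X)$ is topologically finitely generated.
\end{conj}

(The expectation is recorded, for smooth spaces over $\mathbb C_p$, by Achinger, H\"ubner, Lara and Stix \cite{ahls}. We are concerned here with ground fields of positive characteristic.)

The best result in the literature is that of \cite{ahls}: the \emph{tame} quotient of $\pi_1(X)$ is finitely generated. But a finite \'etale covering of $X$ can be wildly ramified along the special fibre of a formal model, and to any depth. For such coverings one has the finiteness theorems for the cohomology of a single local system \cite{kiehl,berk2,sch}. These do not say how the cohomology grows with the rank.

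A cocycle on a group with $c$ generators is determined by $c$ of its values. Thus (\ref{conj}) predicts that $\dim H^1(X,L)\le c\cdot\rk L$ for all local systems $L$ at once. Our main result is the following case of this prediction.

\begin{thm}\label{main}
Let $X$ be a proper rigid space over an algebraically closed non-archimedean field of characteristic $p>0$. There is an integer $c=c(X)$ such that
\begin{equation}\label{bound}
\dim_\Lambda H^1(X,L)\le c\cdot\rk L
\end{equation}
for every finite field $\Lambda$ and every $\Lambda$-local system $L$ on $X$, provided that either

{\rm (i)} the characteristic of $\Lambda$ is not $p$, or

{\rm (ii)} $\dim X\le 2$.
\end{thm}

\begin{cor}\label{maincor}
If $X$ is connected and $\dim X\le 2$, the maximal prosolvable quotient of $\pi_1(X)$ is topologically finitely generated.
\end{cor}

This falls short of Conjecture \ref{conj}. We do not control the non-abelian chief factors of $\pi_1(X)$, we do not treat coefficients of characteristic $p$ in dimension three or more, and we do not treat mixed characteristic. What we do settle is the solvable part of the conjecture for all proper surfaces in characteristic $p$; see (\ref{gen}) for a more precise form.

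For (i), we replace Grothendieck's compact curve by finitely many affinoid curves, defined over large extensions of the ground field. The cohomology of $L$ on such a curve is governed by the slopes of a conductor function, and locally these slopes can be arbitrarily large. They are bounded in two steps.\ssp

\nd {\bf Step 1.} Prove a Harnack inequality on affinoid curves: if the conductor is nearly maximal at one interior point, then it is nearly maximal at the others and its slopes are small.\ssp

\nd {\bf Step 2.} Attach a conductor to the divisorial points of $X$, and show that it can be read off on any curve with a generic tangent direction. Since $X$ is proper, the boundary points of our curves map to interior points of other curves, and Step 1 propagates through $X$.\ssp

The first step is taken in Section \ref{curves} and the second in Section \ref{ell}. Coefficients of characteristic $p$ are treated in Section \ref{pcoef} by coherent methods. Section \ref{applic} contains the group theory and the relation of our methods to earlier work.\medskip

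\begin{small}
\nd {\bf Notation.} $K$ is an algebraically closed field of characteristic $p>0$, complete for a non-trivial non-archimedean absolute value. Its valuation ring is $K^\circ$, with maximal ideal $\mathfrak m$ and residue field $k$. The letters $F,F'$ denote complete algebraically closed valued extensions of $K$. The \emph{closure} of a subfield of $F$ is the completion of its algebraic closure in $F$.

Rigid spaces are separated and are viewed as strictly analytic Berkovich spaces; $\cH(x)$ is the completed residue field at $x$. The closed polydisc of radius $\rho$ is $\D^d(\rho)$, and $\D^d=\D^d(1)$. For a reduced affinoid algebra $A$, we write $A^\circ$ for the ring of power-bounded elements and $\tilde A$ for the reduction.

A tuple $u$ in $F$ is \emph{generic} over a subfield if $|u_j|\le1$ and the residues of the $u_j$ are algebraically independent over the residue field of that subfield. For a polynomial $P$ over the subfield, $|P(u)|$ is then the Gauss norm of $P$.

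A point $\xi$ of a $K$-space of pure dimension $d$ is \emph{divisorial} if the residue field of $\cH(\xi)$ has transcendence degree $d$ over $k$. Such a point lies in no nowhere dense closed analytic subset. Every non-empty affinoid domain contains one.

A $\Lambda$-local system $L$ is a locally constant \'etale sheaf of finite dimensional $\Lambda$-vector spaces; its rank is always denoted by $r$. Torsors under $L$ are finite \'etale, so $H^1(X,L)=H^1(\pi_1(X),L)$ for connected $X$. Constants, including those implied by $O(\ )$, may depend on any geometric data that have been fixed. \emph{They never depend on $\Lambda$ or on $L$.}
\end{small}

\section{Preliminaries}\label{prelim}

\nd {\bf Descent.}

\begin{lem}\label{descent}
Let $X'\to X$ be a surjective morphism of compact spaces. The kernel of $H^1(X,L)\to H^1(X',L)$ has dimension at most $r\cdot\#\pi_0(X'\times_XX')$.
\end{lem}

\begin{proof}
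Let $T$ be an $L$-torsor with a section $s$ over $X'$. The two pull-backs of $s$ differ by a section of $L$ over $X'\times_XX'$. This defines a linear map from the kernel to the cokernel of the coboundary $H^0(X',L)\to H^0(X'\times_XX',L)$. It suffices to show that this map is injective.

If $T$ maps to zero, we can choose $s$ so that its two pull-backs agree. The image of $s$ is then an open and closed subset of $T\times_XX'$ which is a union of fibres of $T\times_XX'\to T$. This last map is a surjection of compact Hausdorff spaces, hence a quotient map. So the image of $s$ comes from an open and closed subset of $T$. That subset has degree one over $X$, and $T$ is trivial.
\end{proof}

\nd {\bf Charts.}\ssp

Let $X$ be normal, connected and proper, of dimension $d\ge1$. A \emph{chart} consists of an affinoid domain $V\subset X$ and a finite, generically \'etale morphism $z:V\to\D^d(\rho)$, with $\rho>1$ in $|K^*|$. Its \emph{core} is $U=z^{-1}(\D^d)$. Note that $z$ is \'etale at every divisorial point.

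\begin{lem}\label{charts}
There are finitely many charts $(V_\alpha,z_\alpha,\rho_\alpha)$ whose cores $U_\alpha$ cover $X$.
\end{lem}

\begin{proof}
By the definition of properness, $X$ is covered by finitely many domains $U=\{|f_1|,\dots,|f_m|\le\beta\}\subset V'$. Here $V'$ is an affinoid domain, the $f_j$ are affinoid generators of $\cO(V')$, and $\beta<1$ lies in $|K^*|$. We show that such a $U$, if not empty, is a core.

Choose a finite morphism $z:U\to\D^d$. Any morphism close to $z$ has the same reduction and so is finite \cite[6.3.5]{bgr}. As $\cO(V')$ is dense in $\cO(U)$, we may suppose that $z$ is defined on $V'$. The space $V'$ is generically smooth, so a general $d$-tuple $g$ of linear forms in the $f_j$ is generically \'etale. Replacing $z$ by $z+\epsilon g$ for a general small $\epsilon\in K$, we may suppose that $z$ is generically \'etale.

The affinoid domain $U$ is finite over $z^{-1}(\D^d)$, hence open and closed in it. So for $\beta'\in|K^*|$ slightly larger than $\beta$, the domain $V''=\{\max|f_j|\le\beta'\}$ meets $z^{-1}(\D^d)$ exactly in $U$. By compactness there is a $\rho>1$ in $|K^*|$ with $\max|z_i|>\rho$ on $\{\max|f_j|=\beta'\}$. Put $V=V''\cap z^{-1}(\D^d(\rho))$. On $V$ we have $\sup|f_j|<\beta'$. Thus the morphism of affinoids $V\to\D^d(\rho)$ is proper, hence finite.
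\end{proof}

\nd {\bf Generic lines.}\ssp

We need a Bertini theorem for affinoids. Some care is required, since the reduction of $z$ may be inseparable.

\begin{prop}\label{bertini}
Let $U$ be a connected normal affinoid of dimension $d\ge1$ and let $z:U\to\D^d$ be finite. Let $(a,v)\in F^{2d}$ be generic over $K$. Then the pull-back of $U_F$ along the line
$$\D^1_F\to\D^d_F,\qquad t\mapsto a+tv,$$
is irreducible.
\end{prop}

\begin{proof}
Put $A=\cO(U)$ and $T=K\langle z\rangle$. Let $F_0$ be the completion of $K(a,v)$, let $R=F_0\langle t\rangle$, and let $B=A\otimes_TR$. Geometric irreducibility of an affinoid can be tested on finite separable extensions of the ground field \cite{conrad,ducros}. So it suffices to show that $B$ is a normal domain in which $F_0$ is algebraically closed. We use the letters $a,v,t,z$ also for their residues.\ssp

(a) \emph{$B$ is normal.} The ring $R$ is free over $R^p$ on the monomials in $a,v,t$ with exponents less than $p$. Since $K[a,v,t]=K[z,v,t]$, the same holds for the monomials in $z,v,t$. Those in $z$ alone form a basis of $T$ over $T^p$. Hence the relative Frobenius of $T\to R$ is flat. By the theorem of Radu and Andr\'e \cite{radu,andre}, a homomorphism of noetherian $\F_p$-algebras with this property is regular. So $A\to B$ is regular, and $B$ is normal.\ssp

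(b) \emph{The reduction of $B$.} The ring $A^\circ$ is topologically of finite type over $K^\circ$ and finite over $T^\circ$ \cite[6.4]{bgr}. The ring $R^\circ$ is the completion of a localization of $T^\circ[v,t]$. Therefore $A^\circ\hat\otimes_{T^\circ}R^\circ$ is a flat model of $B$, with special fibre
$$S^{-1}\tilde A[v,t],\qquad S=k[a,v]\setminus\{0\},\quad a=z-tv.$$
This ring is reduced, so it is $\tilde B$.\ssp

(c) \emph{$B$ is a domain.} The ring $\tilde A$ is finite and torsion-free over $k[z]$. We claim that $\Spec\tilde A$ is connected in codimension one. If not, there are non-zero coprime polynomials $g_1,g_2\in k[z]$ and a non-trivial idempotent of $\tilde A$ over the complement of $\{g_1=g_2=0\}$. Lift the $g_i$ to $K^\circ[z]$. The idempotent lifts to compatible idempotents of the two rings $A\otimes_TT\langle g_i^{-1}\rangle$. The sequence
$$0\to T\to T\langle g_1^{-1}\rangle\oplus T\langle g_2^{-1}\rangle\to T\langle (g_1g_2)^{-1}\rangle$$
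is exact, because $g_1,g_2$ is a regular sequence (or generates the unit ideal) modulo every non-zero element of $\mathfrak m$. Being normal, $A$ is a reflexive $T$-module, and so is the kernel of a map of finite free modules. The terms of the sequence are flat over $T$, so it stays exact after tensoring with $A$. We obtain a non-trivial idempotent of $A$, which is absurd. This proves the claim.

A general line in $\mathbb A^d_k$ meets any given hypersurface. Hence every subvariety of $\Spec\tilde A$ of codimension at most one has non-empty inverse image in $\Spec\tilde B$. The inverse image of an irreducible component is irreducible. So $\Spec\tilde B$ is connected, and the normal ring $B$ is a domain.\ssp

(d) \emph{Constants.} Let $F_1\subset B$ be a finite extension of $F_0$. The field $F_0$ has no defect extensions \cite[5.3.2, 3.6.2]{bgr} and its value group is divisible. So $[F_1:F_0]$ is the degree of the residue extension. By (b), the residue field of $F_1$ embeds over $k(a,v)$ in $k(Z)(v,t)$, where $Z$ is any component of $\Spec\tilde A$.

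By Bertini's theorem \cite[I.6]{jou}, the inverse image of the generic line under the dominant map $Z\to\mathbb A^d_k$ is geometrically irreducible. So $k(a,v)$ is separably closed in $k(Z)(v,t)$. Suppose that $\phi\in k(a,v)$ becomes a $p$-th power there. Differentiating with respect to $v_j$, with $k(Z)$, $t$ and the other $v_i$ held constant, we get
$$\frac{\partial\phi}{\partial v_j}-t\,\frac{\partial\phi}{\partial a_j}=0.$$
As $t$ is transcendental over $k(a,v)$, all the partial derivatives of $\phi$ vanish, and $\phi$ is a $p$-th power in $k(a,v)$. Thus $k(a,v)$ is algebraically closed in $k(Z)(v,t)$, and $F_1=F_0$.
\end{proof}

\begin{cor}\label{inject}
Let $W$ be the normalization of the curve in {\rm (\ref{bertini})}. Then $W$ is connected, and $H^1(U,L)\to H^1(W,L)$ is injective for every local system $L$ on $U$.
\end{cor}

\begin{proof}
Apply (\ref{bertini}) to the connected finite \'etale coverings of $U$. They stay connected over $W$, so $\pi_1(W)\to\pi_1(U)$ is onto.
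\end{proof}

\section{Local systems on curves}\label{curves}

In this section and the next, $\Lambda$ has characteristic $\ell\neq p$. A \emph{curve} is a smooth affinoid curve over $F$.

We recall the consequences of semistable reduction that we use \cite{bl1,bpr}. The boundary $\partial C$ of a curve $C$ is a finite set of points of type 2 which meets every connected component. A point $y$ of type 2 has a smooth projective residue curve $C_y$. If $y\notin\partial C$, the branches at $y$ correspond to the closed points of $C_y$. A \emph{vertex set} is a finite set of points of type 2 whose complement is a disjoint union of open discs and of finitely many open annuli. It determines a semistable model and a \emph{skeleton}, a finite metric graph onto which $C$ retracts. The annulus $\{s<|T|<s'\}$ has length $\log(s'/s)$. A vertex set can be chosen to contain any given finite set of points of type 2 and to be stable under any given finite group.

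We write $\partial_b$ for the outgoing slope of a function along a branch $b$.\ssp

\nd {\bf Automorphisms.}\ssp

Let $g$ be an automorphism of finite order of a curve $Y$, with no fixed point in $Y(F)$. For $y$ of type 2, put
$$i_y(g)=-\log\ \sup\{|gh-h|:\ h\in\cH(y),\ |h|\le1\}$$
if $gy=y$, and put $i_y(g)=0$ otherwise. It is positive exactly when $g$ fixes $y$ and acts trivially on $C_y$.

Suppose that $g$ fixes $y$ and a branch $b$ at $y$. Let $T$ be a function near $y$ whose reduction is a uniformizer of $C_y$ at $b$. Then
\begin{equation}\label{iT}
i_y(g)=-\log|gT-T|(y).
\end{equation}
Indeed, if $g$ acts non-trivially on $C_y$, both sides vanish. Otherwise $g$ stabilizes all the residue discs at $y$. On almost all of them $T$ is a coordinate, and there $|gh-h|\le|gT-T|$ for every function $h$ bounded by one.

Choose $\gamma\in F$ with $|\gamma|=|gT-T|(y)$, and let $m_b$ be the order at $b$ of the reduction of $(gT-T)/\gamma$. Formula (\ref{iT}), applied at the nearby points of the branch $b$, gives $i(g)=-\log|gT/T-1|$ there. Hence
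\begin{equation}\label{slope}
\partial_b\,i(g)=m_b-1.
\end{equation}
Along a branch which is not fixed by $g$, the function $i(g)$ vanishes.

Consider an annulus with coordinate $T$ which is stable under $g$ and whose ends are not exchanged. The function $gT-T$ has no zero on it, so $i(g)$ is affine along its skeleton. Thus $i(g)$ extends to a continuous piecewise affine function on every skeleton of $Y$.

\begin{lem}\label{trace}
Let $W\subset Y$ be a $g$-stable affinoid domain disjoint from $\partial Y$. Then
$$\sum_j(-1)^j\Tr\big(g\mid H^j(W,\Q_\ell)\big)=\sum_b\partial_b\,i(g),$$
where $b$ runs over the branches that leave $W$.
\end{lem}

\begin{proof}
Choose a $g$-stable vertex set of $W$ such that $g$ exchanges the ends of no annulus. For a vertex $y$, let $S_y$ be the finite set of branches which point into an annulus or leave $W$. Compute the cohomology of $W$ by the vanishing cycles of the semistable model \cite{berk2}. At a fixed node the contributions in degrees zero and one cancel. So the left side is
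$$\sum_{gy=y}\big(\mathrm{Lef}(g,C_y)-\#S_y^{\,g}\big),$$
where $\mathrm{Lef}$ is the Lefschetz number.

We have $\mathrm{Lef}(g,C_y)=\sum_{gb=b}m_b$. If $g$ acts non-trivially on $C_y$, this is the Lefschetz formula. If it acts trivially, then $h\mapsto(gh-h)/\gamma$ reduces to a non-zero rational vector field on $C_y$. Its order at $b$ is $m_b$, and the sum of its orders is $\chi(C_y)$.

If $b$ points into a $g$-stable disc, we may take $T$ to be a coordinate on that disc. Then $m_b$ counts the zeros of $gT-T$ in the disc, so $m_b=0$. By (\ref{slope}), the left side is therefore $\sum_y\sum_{b\in S_y}\partial_b\,i(g)$. The two ends of each annulus cancel in this sum.
\end{proof}

\nd {\bf The conductor.}\ssp

Let $L$ be a $\Lambda$-local system on a curve $C$. Choose a torsor $f:Y\to C$ under a finite group $G$ such that $L$ comes from a $\Lambda[G]$-module, with Brauer character $\chi_L$. For $x\in C$ of type 2 and $y$ above $x$, set
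$$c_L(x)=\sum_{g\neq1}\big(r-\chi_L(g)\big)\,i_y(g).$$
Only elements of the inertia group of $y$ contribute. It is a $p$-group, as the value group of $\cH(x)$ is divisible; so $\chi_L$ is defined on it. The sum is real and does not depend on $y$. It extends to a continuous piecewise affine function on every skeleton of $C$, with breaks at points of type 2.

\begin{prop}\label{euler}
For an affinoid domain $W\subset C$ disjoint from $\partial C$, one has
$$\dim H^0(W,L)-\dim H^1(W,L)=r\,\chi(W)-\sum_b\partial_b\,c_L,$$
where $b$ runs over the branches that leave $W$. The Euler characteristic $\chi(W)$ does not depend on $\ell$.
\end{prop}

\begin{proof}
The cohomology of a local system on an affinoid curve is finite and lies in degrees $0$ and $1$ \cite{berk1,berk2}. As $f$ is a $G$-torsor, $R\Gamma(f^{-1}W,\Z_\ell)$ is a perfect complex of $\Z_\ell[G]$-modules, and its derived tensor product with $L$ over $\Z_\ell[G]$ is $R\Gamma(W,L)$. Let $\tau$ be its character. By (\ref{trace}), $\tau(g)=\tau(g^{-1})$, and $\tau$ vanishes outside the elements of $p$-power order. Brauer theory gives
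$$\chi(W,L)=|G|^{-1}\sum_g\chi_L(g)\tau(g).$$
Subtract $r$ times the same formula for the constant sheaf, and use (\ref{trace}) again:
$$\chi(W,L)-r\chi(W)=-|G|^{-1}\sum_{b'}\partial_{b'}(c_L\circ f),$$
with $b'$ running over the branches that leave $f^{-1}W$. The map $f$ dilates a branch by its local degree, and the local degrees above a branch $b$ add up to $|G|$. This gives the formula. The last assertion is clear on a semistable model.
\end{proof}

We need a second description of $c_L$, which makes sense in any dimension. Let $B$ be an open unit polydisc with a given centre, and let $B(s)$ be the concentric open polydisc of radius $s$. For a local system $L$ on $B$, put
\begin{equation}\label{cB}
c(B,L)=\int_0^1\big(r-\dim H^0(B(s),L)\big)\,\frac{ds}{s}.
\end{equation}
The integrand vanishes for small $s$. It does not change when $F$ is enlarged.

\begin{lem}\label{integral}
Let $\bar x\in C(F')$ lie over the point $x$ of type $2$, where $F'\supset F$. Let $B\subset C_{F'}$ be the residue disc of $\bar x$ in a semistable model of $C$ having $x$ as a vertex, with centre $\bar x$. Then $c_L(x)=c(B,L)$.
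\end{lem}

\begin{proof}
Lift $\bar x$ to a point $\bar y$ over $y$. It reduces to a point above the generic point of $C_y$. So the component of $f^{-1}(B)$ through $\bar y$ is a residue disc $B'$, and its stabilizer is the inertia group $P$ of $y$. By (\ref{iT}), the distance in $B'$ from $\bar y$ to $g\bar y$ is $\rho_g=e^{-i_y(g)}$ for $g\in P$; we set $\rho_1=0$.

The $g\bar y$ are the points of $B'$ above the centre of $B$. Hence the open disc of radius $\sigma$ around $\bar y$ is a component of $f^{-1}(B(s))$, where $s=\prod_{g\in P}\max(\sigma,\rho_g)$. Its stabilizer is $P_\sigma=\{g\in P:\rho_g<\sigma\}$, and $ds/s=|P_\sigma|\,d\sigma/\sigma$. Since $\ell\ne p$,
$$|P_\sigma|\,\big(r-\dim L^{P_\sigma}\big)=\sum_{g\in P_\sigma}\big(r-\chi_L(g)\big).$$
Now integrate against $d\sigma/\sigma$.
\end{proof}

\nd {\bf A Harnack inequality.}

\begin{prop}\label{harnack}
Let $W\subset C$ be a connected affinoid domain disjoint from $\partial C$, and let $x,x'\in W$ be of type $2$. There is a constant $\kappa=\kappa(C,W,x,x')$ with the following property. If $L$ is a local system on $C$, and $A\ge0$ is such that $c_L\le c_L(x)+A$ on $\partial C$, then
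$$|c_L(x')-c_L(x)|\le\kappa(A+r)\qquad\text{and}\qquad\dim H^1(W,L)\le\kappa(A+r).$$
\end{prop}

\begin{proof}
We may suppose $C$ connected. Choose a skeleton $\Gamma$ having $x$ and $x'$ as vertices, such that $W$ is the inverse image of a connected subgraph $\Gamma_W$. Apply (\ref{euler}) to the inverse image of a vertex, and to the inverse image of a closed segment (possibly a point) inside an edge. The left side of (\ref{euler}) is at most $r$ in both cases. We find:\ssp

(a) at a vertex outside $\partial C$, the slopes of $c_L$ along $\Gamma$ have sum at least $-O(r)$;

(b) as one moves along an edge, a later slope is never less than an earlier slope minus $r$.\ssp

Put $M=\max_\Gamma c_L$ and $e=M-c_L\ge0$. Let $y\notin\partial C$ be a vertex. Since $c_L\le M$, (b) shows that the slope at $y$ along an edge of length $l$ is at most $e(y)/l+r$. Then (a) bounds each slope at $y$ from below, and (b) bounds $c_L$ from below along each edge at $y$. Thus:\ssp

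(c) all slopes of $c_L$ at $y$ along $\Gamma$ are $O(e(y)+r)$, and $e(y')=O(e(y)+r)$ for every neighbour $y'$ of $y$.\ssp

Some vertex has $e=O(r)$. This is clear if $M$ is attained at a vertex. If not, it is attained at a break inside an edge. The two slopes there are at most $0$ and have sum at least $-r$, and we conclude by (b).

Starting from such a vertex, follow a path in $\Gamma$ until it first meets $\partial C$. By (c), some point of $\partial C$ has $e=O(r)$. The hypothesis now gives $e(x)\le A+O(r)$.

Applying (c) along $\Gamma_W$, we see that $e$ and all the slopes are $O(A+r)$ at every vertex of $\Gamma_W$. This gives the first inequality. By (\ref{euler}), it also gives the second.
\end{proof}

\section{Coefficients of characteristic $\ell\ne p$}\label{ell}

We now prove Theorem \ref{main}(i). By (\ref{descent}), applied to the normalization, we may suppose that $X$ is normal and connected, of dimension $d\ge1$. Fix charts as in (\ref{charts}).\ssp

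\nd {\bf The conductor at a divisorial point.}\ssp

Let $B$ and $B'$ be open unit polydiscs, possibly of different dimensions, with morphisms to $X_F$. Suppose that there is a morphism $B'(\epsilon)\to B$ over $X_F$ preserving the centres. By the Schwarz lemma it sends $B'(\epsilon s)$ into $B(s)$. Restriction of sections is injective, as one sees at the centres. Hence
\begin{equation}\label{compare}
c(B',L)\le c(B,L)+r\log(1/\epsilon).
\end{equation}

\begin{defn}
For each divisorial point $\xi$ of $X$, choose a point $\bar\xi\in X(F)$ above $\xi$, and an open immersion of an open unit polydisc $B$ into $X_F$ with centre $\bar\xi$. This is possible as $X$ is smooth at $\xi$. Put $c_L(\xi)=c(B,L)$.
\end{defn}

Any two points above $\xi$ become equal over a common extension field. So by (\ref{compare}), a different choice changes $c_L(\xi)$ by $O(r)$.

Let $C\to X_F$ be a morphism from a curve, and let $x\in C$ be a point of type 2 whose image $\xi$ in $X$ is divisorial. We also write $L$ for its pull-back to $C$. By (\ref{integral}) and (\ref{compare}),
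\begin{equation}\label{upper}
c_L(x)\le c_L(\xi)+O(r).
\end{equation}
Call $x$ \emph{transverse} if $c_L(x)=c_L(\xi)+O(r)$ as $L$ varies. The next lemma supplies transverse points.

\begin{lem}\label{direction}
Let $L$ be a local system on an open unit polydisc $B$ over $F'$, with centre $0$. Let $u\in F^d$ be generic over $F'$. Let $w\in F^d$ have coordinates which are polynomials of degree at most one in $u$, with coefficients in $F'^\circ$. Let $B'$ be the open unit disc over $F$, mapped to $B_F$ by $\sigma\mapsto\sigma u+\sigma^2w$. Then $c(B',L)=c(B,L)$.
\end{lem}

\begin{proof}
We must show that an element $e$ of the stalk at $0$ which extends over $B'(s)$ also extends over $B(s)$. Let $s'<s$ lie in $|F'^*|$, and let $R$ be the finite \'etale algebra over $\cO(\D^d(s'))$ which represents $L$. The element $e$ defines a formal section $R\to F'[[z]]$. Write the image of $h\in R$ as $\sum h_n$, with $h_n$ homogeneous of degree $n$.

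By assumption $\sum_n\sigma^nh_n(u+\sigma w)$, as a power series in $\sigma$, converges for $|\sigma|\le s'$. Its coefficient of $\sigma^n$ is a polynomial in $u$ over $F'$, of degree at most $n$, whose part of degree $n$ is $h_n(u)$. As $u$ is generic, the absolute value of this coefficient is at least the Gauss norm of $h_n$. So $\sum h_n$ converges on $\D^d(s')$, and the formal section is a section over $\D^d(s')$.
\end{proof}

\nd {\bf Lines and conics.}\ssp

Let $\Sigma$ be the finite set of those points of $X$ which, for some $\alpha$, lie in $V_\alpha$ above the Gauss point of $\D^d(\rho_\alpha)$. They are divisorial. Put
$$M_L=\max_{\xi\in\Sigma}c_L(\xi),\qquad e_L(\xi)=|M_L-c_L(\xi)|+r.$$
Call two divisorial points $\xi,\xi'$ \emph{equivalent} if $e_L(\xi')=O(e_L(\xi))$ and $e_L(\xi)=O(e_L(\xi'))$.

Let $(V,z,\rho)$ be one of our charts, with core $U$. Let $\lambda\in F^\circ[t]^d$ have degree $n=1$ or $2$, with leading coefficient generic over $K$. It maps $\D^1_F(\rho^{1/n})$ to $\D^d_F(\rho)$. Let $C_\lambda$ be the normalization of the pull-back of $V_F$, and let $W_\lambda\subset C_\lambda$ be the part above $|t|\le1$. Then $C_\lambda$ is a curve, and $W_\lambda$ is disjoint from its boundary.

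The boundary of $C_\lambda$ lies above the Gauss point of $\D^1_F(\rho^{1/n})$. As the leading coefficient of $\lambda$ is generic, the boundary maps into $\Sigma$. By (\ref{upper}), we have $c_L\le M_L+O(r)$ on $\partial C_\lambda$. So at a transverse point of $W_\lambda$ with image $\xi$, Proposition \ref{harnack} applies with $A=O(e_L(\xi))$. It gives:

\begin{lem}\label{link}
Let $W$ be a connected component of $W_\lambda$, and let $x\in W$ be a transverse point with image $\xi$. Then $\dim H^1(W,L)=O(e_L(\xi))$, and the image of any other transverse point of $W$ is equivalent to $\xi$.\qed
\end{lem}

To check transversality we use the following criterion. Let $x\in W_\lambda$ be of type 2 with divisorial image. Take a point of $C_\lambda$ above $x$ with values in an extension of $F$, and let $t_0$ be its $t$-coordinate. Write
$$\lambda(t_0+\sigma)=\lambda(t_0)+\sigma u+\sigma^2w.$$
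Suppose that $\lambda(t_0)$ is defined over a field $F'$ for which $u,w$ satisfy the hypotheses of (\ref{direction}). \emph{Then $x$ is transverse.}

Indeed, the image of our point in $V$ is defined over $F'$, because $z$ is finite. As $z$ is \'etale there, it identifies a neighbourhood of this image with a polydisc over $F'$. Near our point, $C_\lambda$ is then the arc $\sigma\mapsto\sigma u+\sigma^2w$ in this polydisc. Rescaling the polydisc and the parameter multiplies $w$ by an element of $F'^\circ$. Now apply (\ref{direction}), (\ref{compare}) and (\ref{integral}).

Call a point of $U$ \emph{maximal} if it lies above the Gauss point of $\D^d$.

\begin{lem}\label{lines}
Let $U'$ be a connected component of $U$. The maximal points of $U'$ are all equivalent. If $\eta$ is one of them, then $\dim H^1(U',L)=O(e_L(\eta))$.
\end{lem}

\begin{proof}
Take $\lambda(t)=a+tv$ with $(a,v)$ generic over $K$. By (\ref{inject}), the part $W$ of $W_\lambda$ above $U'$ is connected, and $H^1(U',L)$ injects into $H^1(W,L)$.

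If $t_0$ is generic over $F$, then $(\lambda(t_0),v)$ is generic over $K$. So the points of $W$ above the Gauss point of $\D^1_F$ map onto the set of maximal points of $U'$. They are transverse: take $u=v$, $w=0$, and for $F'$ the closure of $K(\lambda(t_0))$. Now apply (\ref{link}).
\end{proof}

A line through a prescribed point need not have a generic direction at the Gauss point. For this reason we turn to conics.

\begin{lem}\label{conics}
Every divisorial point $\xi$ of $U'$ is equivalent to a maximal point of $U'$.
\end{lem}

\begin{proof}
Let $a'\in\cH(\xi)^d$ be the value of $z$ at $\xi$. There are rational functions $f_1,\dots,f_d\in K(z)$ such that $(f_j(a'))_j$ is generic over $K$. Choose a non-zero $\epsilon\in\mathfrak m$ such that $|f_j(a)-f_j(a')|<1$ whenever $|a-a'|\le|\epsilon|$, in any valued extension of $\cH(\xi)$.

Let $(\theta,v,w)$ be a tuple of length $1+d+d$ which is generic over $\cH(\xi)$. Put $t_0=\epsilon\theta$ and
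$$\lambda(t)=a'+(t-t_0)v+(t-t_0)^2w=a+tv'+t^2w.$$
Then $|a-a'|\le|\epsilon|$ and $|v'-v|\le|\epsilon|$. We regard $\lambda$ as defined over the closure $F$ of $K(a,v',w)$.

The $3d$ elements $f_j(a),v'_j,w_j$ have the same residues as $f_j(a'),v_j,w_j$, so they are generic over $K$. Since $K(a,v',w)$ has transcendence degree at most $3d$, the residue field of $F$ is algebraic over the field generated by these residues. Hence $\theta$ is generic over $F$, and $t_0$ lies above a point of type 2 of $\D^1_F$.

As $\lambda(t_0)=a'$, there is a point $x\in W_\lambda$ above that point whose image is $\xi$. It is transverse: take $u=v$, and for $F'$ the closure of $K(a',w)$.

The component of $W_\lambda$ through $x$ maps onto $\D^1_F$. So it contains a point $x'$ above the Gauss point. Let $t_1$ be generic over $F$, and put
$$z_1=\lambda(t_1),\qquad u=v'+2t_1w.$$
The residue field of $K(a)$ is algebraic over the field generated by the residues of the $f_j(a)$. So $(v',w)$ is generic over $K(a,t_1)$. The pair $(z_1-a,u)$ is obtained from $(v',w)$ by the matrix $\left(\begin{smallmatrix}t_1&t_1^2\\1&2t_1\end{smallmatrix}\right)$, whose determinant $t_1^2$ is a unit. Hence $(z_1,u)$ is also generic over $K(a,t_1)$.

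In particular, $x'$ maps to a maximal point of $U'$. Moreover
$$w=t_1^{-1}u-t_1^{-2}(z_1-a).$$
So $x'$ is transverse: take for $F'$ the closure of $K(a,t_1,z_1)$. We conclude by (\ref{link}).
\end{proof}

\nd {\bf Proof of Theorem \ref{main}(i).}\ssp

By (\ref{lines}) and (\ref{conics}), the divisorial points of a connected component of a core are all equivalent. If two such components meet, their intersection is an affinoid domain and contains a divisorial point. As $X$ is connected, all its divisorial points are equivalent.

The set $\Sigma$ is finite, and for each $L$ one of its points has $e_L=r$. Therefore $e_L(\xi)=O(r)$ for every fixed divisorial point $\xi$. By (\ref{lines}), $\dim H^1(U_\alpha,L)=O(r)$ for each $\alpha$. Lemma \ref{descent}, applied to $\coprod U_\alpha\to X$, finishes the proof.\qed

\section{Coefficients of characteristic $p$}\label{pcoef}

In this section $\Lambda$ has characteristic $p$. Restriction of scalars multiplies both sides of (\ref{bound}) by $[\Lambda:\F_p]$, so we take $\Lambda=\F_p$.

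Let $X$ be smooth, connected and proper, of dimension $d\ge1$. Let $f:Y\to X$ be a connected Galois covering, with group $G$, which trivializes $L$. We attach to $L$ the vector bundle
$$E_L=(L\otimes_{\F_p}f_*\cO_Y)^G$$
of rank $r$. The functor $L\mapsto E_L$ is exact and commutes with duals. The Frobenius pull-back of $E_L$ is isomorphic to $E_L$. Since $H^0(Y,\cO)=K$, we have
\begin{equation}\label{h0}
H^0(X,E_L)=H^0(X,L)\otimes K.
\end{equation}

\begin{lem}\label{coherent}
$\dim_{\F_p}H^1(X,L)\le\dim_KH^1(X,E_L)$.
\end{lem}

\begin{proof}
Let $H\subset H^1(X,L)$ be a finite dimensional subspace. Form the extension $0\to L\to L'\to H\to0$, with $H$ constant, whose connecting map is the inclusion. Then $H^0(X,L')=H^0(X,L)$. By (\ref{h0}), $H^0(X,E_{L'})=H^0(X,E_L)$. So the connecting map $H\otimes K\to H^1(X,E_L)$ is injective.
\end{proof}

\nd {\bf Sections of twists.}

\begin{prop}\label{schwarz}
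For a fixed vector bundle $N$ on $X$, one has $\dim H^0(X,E_L\otimes N)=O(r)$.
\end{prop}

\begin{proof}
Take charts as in (\ref{charts}), and write each $N|_{V_\alpha}$ as a direct summand of a trivial bundle. Choose a basis of $f^*L$. A section $s$ of $E_L\otimes N$ then gives, for each $\alpha$, a tuple of functions on $f^{-1}V_\alpha$. Let $\|s\|_V$ be the largest of their sup norms on the spaces $f^{-1}V_\alpha$. Define $\|s\|_U$ likewise, using the spaces $f^{-1}U_\alpha$.

Above $V_\alpha\cap U_\beta$, the tuple for $\alpha$ is obtained from the tuple for $\beta$ by a matrix of functions which does not depend on $L$. As the $U_\beta$ cover $X$, there is a constant $\kappa$ with
$$\|s\|_V\le\kappa\|s\|_U.$$
Fix $n$ such that $\rho_\alpha^n>\kappa$ for all $\alpha$. Let $I_\alpha\subset\cO(V_\alpha)$ be the ideal generated by the coordinates of $z_\alpha$. We claim that a section $s$ which vanishes modulo $I_\alpha^n$ for every $\alpha$ is zero.

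Drop the index $\alpha$, and let $h$ be one of the functions attached to $s$. We have $h=\sum_{|\mu|=n}z^\mu h_\mu$ with $h_\mu\in\cO(f^{-1}V)$. This ring is finite and torsion-free over the normal ring $T=\cO(\D^d(\rho))$. The $j$-th coefficient $a_j$ of the characteristic polynomial of $h$ over $T$ is a form of degree $j$ in the $z^\mu$, with coefficients in $T$. So $a_j$ vanishes to order at least $nj$ at the origin, and
$$|a_j|_{\D^d}\le\rho^{-nj}\,|a_j|_{\D^d(\rho)}.$$
Above either polydisc, the sup norm of $h$ is $\max_j|a_j|^{1/j}$ \cite[6.2.2]{bgr}. Hence $|h|_{f^{-1}U}\le\rho^{-n}|h|_{f^{-1}V}$. If $s\neq0$, this gives $\kappa\|s\|_U<\|s\|_V$, a contradiction.

The claim shows that the dimension in question is at most $r\sum_\alpha\dim_K\cO(V_\alpha)/I_\alpha^n$ times the rank of $N$.
\end{proof}

\nd {\bf The Euler characteristic.}

\begin{prop}\label{rr}
$\chi(X,E_L)=r\,\chi(X,\cO)$.
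\end{prop}

\begin{proof}
By flattening \cite{bl2}, $E_L$ extends to a vector bundle $\mathcal E$ on some admissible formal model $\mathfrak X$ of $X$. This model is proper \cite{temkin}. For any vector bundle on $\mathfrak X$, the cohomology modules are finitely presented over $K^\circ$ \cite[I.11]{fk}, and they are computed by a bounded \v Cech complex of flat modules. So the bundle has the same Euler characteristic on $X$ as on the special fibre $\mathfrak X_k$.

Apply this to the $n$-th Frobenius pull-back of $\mathcal E$, whose generic fibre is again $E_L$. Frobenius pull-back multiplies $\mathrm{ch}_i$ by $p^i$. The Riemann--Roch theorem for proper schemes \cite[18.3.1]{fulton} gives, for every $n\ge0$,
$$\chi(X,E_L)=\sum_ip^{ni}\deg\big(\mathrm{ch}_i(\mathcal E_k)\cap\mathrm{Td}(\mathfrak X_k)\big).$$
So the terms with $i>0$ vanish. The term with $i=0$ is $r\chi(\mathfrak X_k,\cO)=r\chi(X,\cO)$.
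\end{proof}

\nd {\bf Proof of Theorem \ref{main}(ii).}\ssp

By part (i), only $\Lambda=\F_p$ remains. Let $X$ be any proper space of dimension at most two. Affinoid algebras are excellent \cite{conrad}. By Lipman's theorem \cite{lipman}, a reduced excellent surface becomes regular after finitely many normalizations and blowings-up of the reduced singular locus, performed alternately. These operations are canonical, so they yield a surjection $X'\to X$ with $X'$ smooth and proper. By (\ref{descent}), we may therefore suppose that $X$ is smooth and connected, of dimension one or two.

By (\ref{coherent}), (\ref{h0}) and (\ref{rr}),
$$\dim H^1(X,L)\le r-r\,\chi(X,\cO)+\dim H^2(X,E_L).$$
For a curve the last term is zero. For a surface, Serre duality \cite{vdp} shows that it equals $\dim H^0(X,E_{L^\vee}\otimes\Omega^2_X)$. This is $O(r)$ by (\ref{schwarz}).\qed

\section{Applications and related results}\label{applic}

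Let $X$ be connected and proper, and let $c$ be the integer of (\ref{main}).\ssp

\nd {\bf Generators.}\ssp

Write $d(\Pi)$ for the least number of topological generators of a profinite group $\Pi$. The following theorem contains Corollary \ref{maincor} as the case $N=\Pi$. The counting argument is that of Gasch\"utz \cite{gas}.

\begin{thm}\label{gen}
Let $\Pi$ be a quotient of $\pi_1(X)$, and let $N$ be a closed normal prosolvable subgroup of $\Pi$. Assume that $\dim X\le2$, or that the order of $N$ is prime to $p$. Then
$$d(\Pi)\le\max\{d(\Pi/N),\,c+2\}.$$
\end{thm}

\begin{proof}
Let $n$ be the right side; we may suppose it finite. A profinite group is generated by $n$ elements if all its finite quotients are. So we may take $\Pi$ finite, and we argue by induction on $|N|$.

If $N\neq1$, let $A\subset N$ be a minimal normal subgroup of $\Pi$. It is an irreducible $\F_\ell[\Pi/A]$-module for some prime $\ell$, and (\ref{main}) applies to it. By induction, $\Pi/A$ has a generating $n$-tuple. This tuple has $|A|^n$ lifts to $\Pi$.

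A lift which does not generate $\Pi$ generates a complement of $A$, and distinct such lifts generate distinct complements. The number of complements is at most
$$|Z^1(\Pi/A,A)|\le|A|\cdot|H^1(\Pi/A,A)|\le|A|\cdot|H^1(X,A)|\le|A|^{c+1},$$
since inflation is injective on $H^1$. As $n\ge c+2$, some lift generates $\Pi$.
\end{proof}

\nd {\bf Growth in coverings.}

\begin{cor}\label{growth}
Let $f:Y\to X$ be finite \'etale of degree $n$, not necessarily Galois. Then $\dim H^1(Y,\F_\ell)\le cn$ for every prime $\ell\neq p$. If $\dim X\le2$, this also holds for $\ell=p$; if moreover $Y$ is connected, the maximal prosolvable quotient of $\pi_1(Y)$ is generated by $cn+2$ elements.
\end{cor}

\begin{proof}
For a local system $L$ on $Y$ we have $H^1(Y,L)=H^1(X,f_*L)$, and $f_*L$ has rank $nr$. So (\ref{main}) holds for $Y$ with the constant $cn$. Apply this to $L=\F_\ell$, and use (\ref{gen}).
\end{proof}

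\begin{rem}
For a surface, (\ref{gen}) reduces Conjecture \ref{conj} to the quotient of $\pi_1(X)$ by its largest normal prosolvable subgroup. We do not know how to treat that quotient. The dimension enters only in the last step of Section \ref{pcoef}, and in the resolution of singularities which precedes it.\qed
\end{rem}

\nd {\bf Related work.}\ssp

The closest earlier result is the finite generation of the tame fundamental group \cite{ahls}. It is not used here. It neither contains nor is contained in (\ref{maincor}), since it allows arbitrary finite groups but no wild ramification.

The function $c_L$ on a curve is the discriminant function of Huber \cite{huber} and Ramero \cite{ramero}. Lemma \ref{trace} and Proposition \ref{euler} are forms of Huber's Lefschetz and Euler--Poincar\'e formulas, and the convexity of $c_L$ on annuli is studied in \cite{ramero}. We claim no novelty for these; proofs were included in order to have the statements in the form that we use. Measuring ramification by the connected components above small polydiscs, as in (\ref{cB}), is an idea of Abbes and Saito \cite{as}.

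Step (c) of (\ref{bertini}) is an affinoid form of Hartshorne's connectedness theorem \cite{hart}, and step (d) follows the classical proof of Bertini's theorem by Zariski and Matsusaka. The proof of (\ref{schwarz}) is Siegel's argument with the Schwarz lemma \cite{siegel}. Passing to characteristic polynomials is what makes it uniform in the covering.

\end{document}
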